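\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SZ}{\mathcal{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\mathfrak{Lie}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\lin}{\mathrm{lin}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}

\title{Existence and classification of distributions beyond maximal growth}
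\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'inez-Aguinaga proved the complete $C^0$-close $h$-principle for distributions of maximal growth and rank at least $3$. We prove it, in the same ranks, for every open condition on the Lie flag. In particular it holds for every lower bound on the growth vector, and in the maximal growth case the entire Lie flag can be approximated. If the manifold is closed and the plane field underlying the formal solution is integrable, the approximation can be taken to be a linear deformation, and hence $C^\infty$-small.

We also realise a large family of non-maximal growth vectors on every parallelizable manifold, and we show that the $h$-principle for an exactly prescribed growth vector is false in general.
\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the global theory of distributions whose growth need not be maximal. Let $\SD$ be a smooth distribution of rank $k$ on a manifold $M$ of dimension $n>k$. Its \textbf{Lie flag} at $x$ is the sequence $\SD_1(x)\subset\SD_2(x)\subset\cdots$, where $\SD_i(x)$ is spanned by the values at $x$ of the brackets of length at most $i$ of sections of $\SD$. The dimensions of these spaces form the \textbf{growth vector} at $x$, which we allow to vary with $x$. It is bounded above by the growth of the free Lie algebra on $k$ generators, truncated at $n$. If the bound is attained everywhere, $\SD$ has \textbf{maximal growth}.

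Kazarian and Shapiro \cite{KS} asked whether maximal growth distributions exist on all closed parallelizable manifolds. On open manifolds such questions are settled by Gromov's $h$-principle for open invariant relations \cite{Gro}. On closed manifolds, McDuff \cite{McD} used convex integration to classify even-contact structures, and Mart\'inez-Aguinaga and del Pino \cite{MAP} treated distributions of step $2$. Mart\'inez-Aguinaga \cite{MA} then proved the complete $C^0$-close $h$-principle for maximal growth distributions of any rank $k\geq3$. Finer conditions in step $2$ are studied in \cite{MAP,JZ}. For rank $2$, see \cite{Vo,CPPP,PV} on Engel structures and the preprint \cite{Ad} on $(2,3,5)$-distributions.

The theorem of \cite{MA} covers one growth vector for each pair $(k,n)$. It approximates only the first member of the Lie flag, and only in the $C^0$ sense. This suggests two questions.

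\begin{question}\label{Q1}
For which other growth vectors can distributions be constructed and classified?
\end{question}

\begin{question}\label{Q2}
Can the rest of the Lie flag be approximated too? Can the plane field be approximated in a stronger topology?
\end{question}

The spaces $\SD_1(x),\dots,\SD_r(x)$ depend only on the $(r-1)$-jet of $\SD$ at $x$, so the following makes sense.

\begin{definition}
An \textbf{open flag condition} is an open set $\SR\subset J^{r-1}(\Gr_k(TM))$ such that, whenever two jets over the same point have the same spaces $\SD_1(x),\dots,\SD_r(x)$, either both lie in $\SR$ or neither does.
\end{definition}

We do not require invariance under diffeomorphisms, constant ranks or bracket generation. Our main result is the following. The terminology of the $h$-principle is recalled in Section \ref{sec:CI}.

\begin{theorem}\label{main}
Let $k\geq3$. Every open flag condition on rank-$k$ distributions satisfies the complete $C^0$-close $h$-principle, and the approximation can be made in the H\"older topology $C^{0,\alpha}$ for any $\alpha<1$.

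The same is true within the class of distributions that contain a fixed, arbitrary distribution $\SA$ of rank at most $k-2$.
\end{theorem}

\begin{corollary}\label{lower}
Let $k\geq3$ and let $\nu_1,\dots,\nu_r$ be any integers. The complete $C^0$-close $h$-principle holds for rank-$k$ distributions with $\dim\SD_i(x)\geq\nu_i$ for all $x$ and all $i\leq r$.
\end{corollary}

The main theorem of \cite{MA} is the case in which $\nu$ is maximal. Another case is that of distributions which are bracket-generating in at most $r$ steps, for any given $r$.

We turn to Question \ref{Q2}. For a vector bundle $F$, let $\Lie_i(F)$ be the degree-$i$ part of the fibrewise free Lie algebra on $F$.

\begin{corollary}\label{flags}
Let $k\geq3$. In the $h$-principle for maximal growth distributions, all members of the Lie flag can be kept $C^0$-close to those of the given formal solutions.

A flag of subbundles $F_1\subset\cdots\subset F_r=TM$, whose ranks form the maximal growth vector for $(k,n)$, can be $C^0$-approximated by Lie flags of maximal growth distributions if and only if
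\begin{equation}\label{star}
F_i/F_{i-1}\cong\Lie_i(F_1)\ \text{ for }1<i<r,\quad\text{and}\quad TM/F_{r-1}\text{ is a quotient of }\Lie_r(F_1).
\end{equation}
\end{corollary}

For example, the $F_i$ may be nested linear foliations of a torus. When the plane field is integrable, much more than H\"older approximation is possible.

\begin{theorem}\label{foliations}
Let $M$ be closed, let $k\geq3$, and let $\sigma$ be a formal solution of an open flag condition $\SR$ whose underlying plane field $\SF$ is integrable. Fix a metric on $M$. There is a bundle map $\varphi:\SF\to\SF^\perp$ such that the graph of $\varepsilon\varphi$ is a solution of $\SR$, formally homotopic to $\sigma$, for all sufficiently small $\varepsilon>0$.
\end{theorem}

These are linear deformations in the sense of Eliashberg and Thurston \cite{ET}. In their three-dimensional theory the holonomy of the foliation matters. Here it plays no role: a foliation $\SF$ of dimension at least $3$ on a closed manifold deforms linearly into maximal growth distributions exactly when it is the first member of a flag satisfying \eqref{star}.

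Corollary \ref{lower} answers Question \ref{Q1} for lower bounds. Having \emph{exactly} a given non-maximal growth vector is not an open condition, and classification under conditions of this kind is mentioned as open in \cite{MAP}. We prove an existence theorem.

\begin{theorem}\label{exact}
Let $p\geq1$, $\delta\geq0$, $k\geq p+\delta+2$ and $m_1,\dots,m_\delta\geq2$ be integers. Define $d_i$ and $N_i$ by
\begin{equation}\label{series}
\prod_{i\geq1}(1-T^i)^{d_i}=(1-T)^p-(k-p)T+\sum_{j=1}^{\delta}T^{m_j},\qquad N_i=d_1+\cdots+d_i.
\end{equation}
Every parallelizable manifold of dimension $n>k$ carries a rank-$k$ distribution with $\dim\SD_i(x)=\min(N_i,n)$ for all $x$ and all $i$.
\end{theorem}

For $p=1$ the right-hand side of \eqref{series} is $1-kT+\sum_jT^{m_j}$. This is the Golod--Shafarevich series for $k$ generators and $\delta\leq k-3$ relations of arbitrary degrees; see \cite{An}. The case $p=1$, $\delta=0$ is maximal growth. In rank $4$, where maximal growth is $(4,10,30,90,\dots)$, we also obtain $(4,9,25,70,\dots)$ and $(4,10,29,85,\dots)$. For $p=k-2$ the growth vector begins with $(k,3k-3)$, which is far from maximal when $k$ is large.

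Several natural strengthenings of these results are false.

\begin{proposition}\label{sharp}\
\begin{itemize}
\item[i)] Corollary \ref{lower} fails with equalities in place of inequalities. On a closed $41$-manifold there is a formal distribution with growth vector $(38,39,41)$ whose plane field is not homotopic to any distribution with that growth vector.
\item[ii)] For every $k\geq2$, Theorem \ref{main} fails if $\SA$ is allowed to have rank $k-1$.
\item[iii)] Theorem \ref{main} fails with $C^1$ in place of $C^{0,\alpha}$, already for maximal growth. In particular, Theorem \ref{foliations} fails without integrability.
\end{itemize}
\end{proposition}

Theorem \ref{main} is also false for $(k,n)=(2,3)$, by Bennequin's theorem \cite{Ben}. We do not decide whether it holds for $k=2$ and $n\geq4$. Nor do we classify the distributions of Theorem \ref{exact}.

Our proof keeps two ingredients of \cite{MA}: frames adapted to a codirection, and the ampleness of $\GL(\ell)$ for $\ell\geq2$. In \cite{MA} they are combined with a dimension count in a Hall basis, which needs maximal growth. We replace the count by a symmetry. In suitable coordinates $\SD=\langle\partial_t,Y_1,\dots,Y_{k-1}\rangle$, and $\GL(k-1)$ can act on the coefficients of a \emph{single} power of $t$ in the $Y_j$. This action does not move the Lie flag along $\{t=0\}$, however degenerate the flag is. Ampleness at every order follows from this, and the results of \cite{MA} are not needed.

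Sections \ref{sec:flags} and \ref{sec:CI} contain the preliminaries on brackets and on convex integration. Section \ref{sec:main} proves Theorem \ref{main} and its corollaries. Sections \ref{sec:exact}, \ref{sec:fol} and \ref{sec:sharp} prove Theorem \ref{exact}, Theorem \ref{foliations} and Proposition \ref{sharp}.

\section{Lie flags and weighted families}\label{sec:flags}

A \textbf{weighted family} $\SZ$ is a family of germs of vector fields, each carrying a positive integer weight. The weight of an iterated bracket is the sum of the weights of its entries. We write $\langle\SZ\rangle_i$ for the real span of the members and iterated brackets of weight at most $i$, and $\langle\SZ\rangle_i(x)$ for the space of their values at $x$.

\begin{lemma}\label{change}\
\begin{itemize}
\item[i)] Replacing $\ell$ members of $\SZ$ of equal weight by their linear combinations under a constant matrix in $\GL(\ell)$ does not change any $\langle\SZ\rangle_i$.
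\item[ii)] Suppose that, for every $w$, the members of $\SZ'$ of weight $w$ lie in the $C^\infty$-module spanned by $\langle\SZ\rangle_w$. Then $\langle\SZ'\rangle_i(x)\subset\langle\SZ\rangle_i(x)$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Part i) is multilinearity. For ii), let $G_i$ be the module spanned by $\langle\SZ\rangle_i$. The identity $[fU,gV]=fg[U,V]+f(Ug)V-g(Vf)U$ gives $[G_i,G_j]\subset G_{i+j}$. Hence $\langle\SZ'\rangle_i\subset G_i$.
\end{proof}

In particular, $\SD_i(x)=\langle\SZ\rangle_i(x)$ for any local frame $\SZ$ of $\SD$ with all weights equal to $1$.

The next lemma is a form of Lazard elimination \cite{Reu}. On $\R^p\times\R^{n-p}$, with coordinates $(y,z)$, write $\partial_a=\partial/\partial y_a$. Call a vector field \textbf{vertical} if it is tangent to the sets $\{y=\mathrm{const}\}$.

\begin{lemma}[Elimination]\label{elim}
Let $\SZ$ be a weighted family of vertical fields. Give each $\partial_a$ weight $1$, and give $\partial_y^\beta Z$ weight $\wt(Z)+|\beta|$ for each $Z\in\SZ$ and each multi-index $\beta$. Then
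\[
\langle\partial_1,\dots,\partial_p,\SZ\rangle_i=\R\partial_1\oplus\cdots\oplus\R\partial_p\oplus\langle\partial_y^\beta Z\rangle_i.
\]
At a point of $\{y=0\}$, the values of the last summand can be computed from the restrictions $\partial_y^\beta Z|_{y=0}$.
\end{lemma}

\begin{proof}
Call the right-hand side $G_i$. It is contained in the left-hand side, because $\partial_aZ=[\partial_a,Z]$. The $\partial_a$ commute and act as derivations of the bracket, so $[G_i,G_j]\subset G_{i+j}$. This gives the other inclusion. Finally, brackets of vertical fields commute with restriction to $\{y=0\}$.
\end{proof}

\section{Convex integration}\label{sec:CI}

\subsection{The $h$-principle}
Let $E\to M$ be a fibre bundle with vertical tangent bundle $V$. Let $\pi_s:J^q(E)\to J^s(E)$ be the projections, and let $\SR\subset J^q(E)$ be open. A \textbf{formal solution} is a section $\sigma$ of $\SR$ over $M$. It is \textbf{holonomic} where it agrees with $j^q(\pi_0\sigma)$.

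Let $P$ be a compact manifold of parameters, possibly with boundary, and let $C\subset P\times M$ be closed. Consider a smooth $P$-family of formal solutions that is holonomic near $C$. The \textbf{complete $C^0$-close $h$-principle} asserts that every such family is homotopic through formal solutions, relative to a neighbourhood of $C$, to a holonomic family, with $\pi_0\sigma$ moving arbitrarily little in the fine $C^0$ topology. It implies that the inclusion of solutions into formal solutions is a weak homotopy equivalence \cite[Section 6.2]{EM}.

\subsection{Ampleness at all orders}
The fibres of $J^s(E)\to J^{s-1}(E)$ over $e\in E_x$ are affine spaces modelled on $\Sym^sT_x^*M\otimes V_e$. We normalise $\xi^s\otimes w$ to be the $s$-jet of $t^sw/s!$, where $t(x)=0$ and $dt_x=\xi$.

Fix an open subset $\Xi$ of the pullback of $T^*M$ to $E$, with all fibres $\Xi_e$ non-empty. We call its elements \textbf{admissible}.

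\begin{definition}\label{ample}
Let $\sigma\in\SR$ lie over $e\in E$, let $1\leq s\leq q$ and let $\xi\in\Xi_e$. An \textbf{$(s,\xi)$-path} from $\sigma$ is a path $\gamma:[0,1]\to\SR$ with $\gamma(0)=\sigma$ and
\[
\pi_s\gamma(u)=\pi_s\sigma+\xi^s\otimes w(u),\qquad w(u)\in V_e.
\]
Its \textbf{displacement} is $w(1)$. We call $\SR$ \textbf{ample at all orders} if, for all such $\sigma$, $s$ and $\xi$, the convex hull of the displacements is $V_e$.
\end{definition}

Derivatives of order greater than $s$ may vary freely along these paths. Thus $\SR$ is treated as a relation \emph{over} $J^s(E)$, as in \cite[Section 2.4]{Gro}, \cite{Sp} and \cite{MAP}. The next result is a version of Gromov's convex integration theorem. We include the standard argument in order to have exactly this form available.

\begin{theorem}\label{CI}
An open relation that is ample at all orders satisfies the complete $C^0$-close $h$-principle, with approximation in $C^{0,\alpha}$ for any $\alpha<1$. The relation may depend on the parameter, provided that it is open in $P\times J^q(E)$ and that all its slices are ample at all orders for the same $\Xi$.
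\end{theorem}

\begin{proof}
Write $b$ for a point of $P\times M$, $x$ for its projection to $M$, and $f=\pi_0\sigma$. Let $O\supset C$ be an open set on which $\sigma$ is holonomic. Assume that $\pi_{s-1}\sigma=j^{s-1}f$, which is true for $s=1$. We will make the defect $\Delta=\pi_s\sigma-j^sf$ vanish. The theorem then follows by induction on $s$, shrinking $O$ each time.

\emph{Localisation.} Cover the complement of $O$ by a locally finite family of relatively compact open sets $B$ whose closures miss $C$. Choose cutoffs $\chi_B\in C_c^\infty(B)$ such that the sets $\{\chi_B=1\}$ still cover it. The $s$-th powers of the covectors in a non-empty open set span $\Sym^s$. We may therefore assume that $f(\overline B)$ lies in a fibred chart of $E$ with constant, everywhere admissible covectors $\xi_l$ whose $s$-th powers form a basis. In this chart, jets are tuples of vectors and $\Delta=\sum_l\xi_l^s\otimes v_l$.

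Fix $\xi=\xi_l$ and a smooth vector-valued function $v$ with compact support in $B$. We will construct a homotopy, compactly supported in $B$ and arbitrarily small on $f$, from $\sigma$ to a formal solution $\sigma'$ with
\begin{equation}\label{step}
\pi_s\sigma'=j^sf'+\Delta-\xi^s\otimes v,\qquad f'=\pi_0\sigma'.
\end{equation}
Doing this with $v=\chi_Bv_l$ for each $l$ replaces $\Delta$ by $(1-\chi_B)\Delta$. Doing it for each $B$ in turn makes $\Delta$ vanish. The process is locally finite, and we take the changes in $f$ so small that the chosen charts remain valid.

\emph{Paths.} Let $b_0\in\operatorname{supp}v$. By ampleness there are finitely many $(s,\xi)$-paths $\sigma(b_0)+g_i(u)$ such that $-v(b_0)$ is interior to the convex hull of their displacements. They lie in an open subset of an affine space, so we may take them smooth. For $b$ in a small neighbourhood $U$ of $b_0$, the paths $\sigma(b)+g_i(u)$ still lie in $\SR$. Moreover, $-v(b)$ is a convex combination of the same displacements, with coefficients smooth in $b$.

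Cover $\operatorname{supp}v$ by finitely many such $U$. Choose functions $\beta_U\geq0$, compactly supported in $U$, whose sum is at most $1$ and equals $1$ on $\operatorname{supp}v$. Multiply the coefficients by $\beta_U$. Replace $g_i(u)$ by $g_i(\zeta_U(b)u)$, where $\zeta_U$ is a $[0,1]$-valued cutoff in $U$ equal to $1$ on $\operatorname{supp}\beta_U$. Finally, add the constant path with the remaining coefficient.

We obtain smooth $g_i(b,u)$ and $c_i(b)\geq0$, for $1\leq i\leq N$. The $g_i$ vanish for $u=0$ and for $b$ outside a compact set $K$ with $\operatorname{supp}v\subset K\subset B$. They satisfy $\sigma(b)+g_i(b,u)\in\SR$, and their parts of order at most $s$ have the form $\xi^s\otimes w_i(b,u)$. Furthermore,
\[
\sum_ic_i(b)=1,\qquad\sum_ic_i(b)w_i(b,1)=-v(b).
\]

\emph{Loops.} For small $\eta>0$, choose a smooth $\rho:[0,1]\to[0,1]$ that vanishes near the endpoints and equals $1$ on $[\eta,1-\eta]$. Divide $\R/\mathbb Z$ into consecutive intervals of lengths $(c_i(b)+\eta)/(1+N\eta)$. Parametrise the $i$-th interval affinely by $u\in[0,1]$, and on it put $g(b,\theta)=g_i(b,\rho(u))$. Then $g$ is smooth. Its part of order at most $s$ is $\xi^s\otimes w(b,\theta)$, where $w$ has mean $\overline w=-v+O(\eta)$. For $b\in K$, the jets $\sigma(b)+g(b,\theta)$ lie in a compact subset of $\SR$ that does not depend on $\eta$.

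\emph{Corrugation.} Let $W(b,\theta)$ be the periodic $s$-fold primitive of $w-\overline w$ in $\theta$ with mean zero. Regard $\xi$ as a linear function in the chart and set
\[
f'(b)=f(b)+\lambda^{-s}W(b,\lambda\xi(x)).
\]
Then $j^sf'=j^sf+\xi^s\otimes(w-\overline w)+O(1/\lambda)$, with $w$ evaluated at $(b,\lambda\xi(x))$. Define $\pi_s\sigma'$ by \eqref{step}, and let the higher components of $\sigma'$ be those of $\widetilde\sigma=\sigma+g(b,\lambda\xi(x))$. It follows that
\[
\sigma'-\widetilde\sigma=-\xi^s\otimes(\overline w+v)+O(1/\lambda).
\]
Choose $\eta$ small and then $\lambda$ large. The segment from $\widetilde\sigma$ to $\sigma'$ then lies in $\SR$. Scaling $\rho$ down to zero joins $\widetilde\sigma$ to $\sigma$ in $\SR$ without moving $f$. Finally, $f'-f$ is $O(1/\lambda)$ and has bounded first derivatives, so it is $O(\lambda^{\alpha-1})$ in $C^{0,\alpha}$.
\end{proof}

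All our checks of ampleness rest on the following fact.

\begin{lemma}\label{cone}
Let $W$ be a finite-dimensional real vector space, $\ell\geq2$ and $Z\in W^\ell$. Let $U\subset W^\ell$ be an open neighbourhood of $0$. The convex hull of
\[
\{g(Z+h)-Z:\ g\in\GL^+(\ell),\ h\in U\}
\]
is $W^\ell$.
\end{lemma}

\begin{proof}
The convex hull of $\GL^+(\ell)\cdot(Z+U)$ is open and invariant under positive scalars. It contains $0$, because for $\ell\geq2$ the diagonal matrices with entries $\pm1$ and determinant $1$ add up to zero. Hence it is all of $W^\ell$.
\end{proof}

\section{$h$-principle for open flag conditions}\label{sec:main}

\subsection{Ampleness}
Let $a\leq k-2$ be the rank of $\SA$. The first assertion of Theorem \ref{main} is the case $a=0$. Let $E\subset\Gr_k(TM)$ be the bundle of $k$-planes containing $\SA$. At a plane $e\subset T_xM$ its vertical space is $V_e=\Hom(e/\SA_x,T_xM/e)$. If $a=0$, call $\xi$ admissible when $\xi|_e\neq0$. If $a>0$, call it admissible when $\xi|_{\SA_x}\neq0$.

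Theorem \ref{main} follows from Theorem \ref{CI} and the next statement.

\begin{proposition}\label{ampleflag}
If $k\geq3$, the restriction to $J^{r-1}(E)$ of any open flag condition $\SR$ is ample at all orders.
\end{proposition}

\begin{proof}
Let $\sigma\in\SR$ be the jet at $x$ of a germ $\SD\supset\SA$. Fix $1\leq s\leq r-1$ and an admissible $\xi$.

\emph{An adapted frame.} Choose a section $X$ of $\SD$ with $\xi(X(x))=1$, taking it in $\SA$ if $a>0$. Choose a hypersurface $N$ through $x$ with $T_xN=\ker\xi$. Flowing $N$ along $X$ gives coordinates $(t,z)$ centred at $x$, with $X=\partial_t$, $N=\{t=0\}$ and $dt_x=\xi$.

Put $\ell=k-\max(a,1)\geq2$. Take a frame $Y_1,\dots,Y_{k-1}$ of $\SD\cap\ker dt$ such that the $Y_j$ with $j>\ell$ span $\SA\cap\ker dt$. Give the vector field $Z_{j,m}=\partial_t^mY_j|_{t=0}$ on $N$ the weight $m+1$. By Lemma \ref{elim},
\begin{equation}\label{slice}
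\SD_i(x)=\R\partial_t\oplus\langle Z_{j,m}\rangle_i(x).
\end{equation}

\emph{Moving the $Y_j$.} Let $w=(w_1,\dots,w_\ell)$ be vector fields on $N$, extended independently of $t$. Let $\SD^w$ be obtained by replacing $Y_j$ with $Y_j+t^sw_j/s!$ for $j\leq\ell$. It contains $\SA$. Its $s$-jet at $x$ is $\pi_s\sigma+\xi^s\otimes\phi$, where $\phi$ sends $Y_j(x)$ to the class of $w_j(x)$ for $j\leq\ell$ and vanishes on the rest of the frame. In \eqref{slice}, the tuple $Z=(Z_{1,s},\dots,Z_{\ell,s})$ is replaced by $Z+w$, and every other $Z_{j,m}$ is unchanged.

Let $h$ be a tuple of small constant vector fields. Since $\SR$ is open, the jets of $\SD^{uh}$, $u\in[0,1]$, lie in $\SR$. Next let $g_u$ be any path in $\GL^+(\ell)$ starting at the identity, and continue with
\[
w=g_u(Z+h)-Z.
\]
The members of $Z+h$ all have weight $s+1$. By Lemma \ref{change}~i) and \eqref{slice}, the Lie flag at $x$ is constant along this second path, which therefore stays in $\SR$. The concatenation is an $(s,\xi)$-path. Since $\GL^+(\ell)$ is connected, Lemma \ref{cone} shows that the final values $w(x)$ have convex hull $(T_xN)^\ell$. The space $T_xN$ surjects onto $T_xM/\SD(x)$, so this finishes the proof when $a>0$.

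\emph{Moving $X$.} If $a=0$, we must also vary $\phi(X)$. Given $v\in T_xN$, continue the path by pushing $\SD^w$ forward under
\[
\Phi_u(t,z)=\Bigl(t,\ z+u\,\frac{t^{s+1}}{(s+1)!}\,v\Bigr),\qquad u\in[0,1].
\]
The differential of $\Phi_u$ at $x$ is the identity, so the Lie flag at $x$ does not move. The field $\partial_t$ becomes $\partial_t+ut^sv/s!$, and the $s$-jets of the other fields of the frame are unchanged. We thus extend the $(s,\xi)$-path so that $\phi(X)$ is the class of $v$, without altering the $\phi(Y_j)$. As $v$ is arbitrary, the displacements have convex hull $V_e$.
\end{proof}

\subsection{Growth vectors and approximation of flags}
Corollary \ref{lower} is immediate, since $\dim\SD_i(x)$ is a lower semicontinuous function of the jet.

For Corollary \ref{flags} we need formal solutions with a given flag. The construction below appears in \cite{MA}, where it is credited to del Pino. A graded Lie algebra is \textbf{stratified} if it is generated by its first layer.

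\begin{lemma}\label{formal}
Suppose that $TM=\mathfrak g_1\oplus\cdots\oplus\mathfrak g_r$ carries a smooth fibrewise structure of stratified Lie algebra. Then there is a germ of distribution at each $x\in M$, depending smoothly on $x$, which has constant growth vector and whose Lie flag at $x$ is $(\mathfrak g_1\oplus\cdots\oplus\mathfrak g_i)_x$.
\end{lemma}

\begin{proof}
The Baker--Campbell--Hausdorff formula makes $T_xM$ a Lie group. Take the left-invariant distribution defined by the first layer, and push its germ at $0$ to $M$ by the exponential map of a Riemannian metric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flags}]
On the open set of jets of maximal growth, the Lie flag depends continuously on the jet. Having maximal growth and a Lie flag within a prescribed distance of that of a given formal solution is therefore an open flag condition. In a family, this condition depends on the parameter as allowed in Theorem \ref{CI}. Proposition \ref{ampleflag} now gives the first assertion.

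If \eqref{star} holds, a splitting of the flag identifies $TM$ with a quotient of the free step-$r$ nilpotent Lie algebra on $F_1$ by a subbundle of its top layer. Lemma \ref{formal} gives a formal solution with Lie flag $(F_i)$, and the first assertion applies to it.

Conversely, for a maximal growth distribution, brackets induce surjections $\Lie_i(\SD)\to\SD_i/\SD_{i-1}$, which are isomorphisms for $i<r$. Sufficiently close flags have isomorphic successive quotients, so \eqref{star} is necessary.
\end{proof}

\section{Distributions of non-maximal growth}\label{sec:exact}

We now prove Theorem \ref{exact}. We build $\SD$ from auxiliary vector fields in such a way that the upper bound on its growth holds automatically. Attaining the bound is then an open condition on those fields.

\subsection{The auxiliary relation}
Thurston \cite{Th} proved that a plane field of codimension at least $2$ with trivial normal bundle is homotopic to the tangent bundle of a smooth foliation. Hence $M$ has a framing $X_1,\dots,X_n$ for which $\SA=\langle X_1,\dots,X_p\rangle$ is integrable. (For $p=1$ any framing will do.) Write $X=X_1$ and $\ell=k-p-\delta\geq2$.

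Our unknown is a section $(Y_1,\dots,Y_\ell)$ of $E=(TM/\SA)^{\oplus\ell}$. Since $\SA$ is integrable, the fields $Y_j^{(m)}=\operatorname{ad}_X^mY_j$ are well defined modulo $\SA$. Set $e_0=0$, $e_i=e_{i-1}+m_i-1$ and $e=e_\delta$, and define
\begin{align*}
I&=\{(1,m):m\geq0\}\cup\{(j,m):2\leq j\leq\ell,\ m\geq e\},\\
I_1&=\{(1,e_0),\dots,(1,e_\delta)\}\cup\{(2,e),\dots,(\ell,e)\}.
\end{align*}
The set $I_1$ has $k-p$ elements. The distribution we seek will be
\[
\SD=\SA+\langle Y_j^{(m)}:(j,m)\in I_1\rangle.
\]

For $(j,m)\in I$ put $\wt(j,m)=1+m-m'$, where $m'\leq m$ is largest with $(j,m')\in I_1$. Then $\wt(j,m+1)\leq\wt(j,m)+1$, and
\begin{equation}\label{weights}
\sum_{(j,m)\in I}T^{\wt(j,m)}=\frac{\ell T}{1-T}+\sum_{i=1}^\delta\frac{T-T^{m_i}}{1-T}=\frac{(k-p)T-\sum_iT^{m_i}}{1-T}.
\end{equation}

Let $\SZ$ consist of a frame of $\SA$, in weight $1$, and of the fields $Y_j^{(m)}$ with $(j,m)\in I$, in weight $\wt(j,m)$. Put $\SG_i(x)=\langle\SZ\rangle_i(x)$. By Lemma \ref{change}~ii), this space does not depend on the frame of $\SA$ or on the representatives of the $Y_j$. Each $Y_j^{(m)}$ in $\SZ$ arises from a member of weight $1$ by applying $\operatorname{ad}_X$ exactly $\wt(j,m)-1$ times. Hence, if $\dim\SG_1=k$ everywhere, then $\SD$ is a rank-$k$ distribution with $\SD_i(x)=\SG_i(x)$.

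Call coordinates $(t,y,z)\in\R\times\R^{p-1}\times\R^{n-p}$ centred at $x$ \textbf{adapted} if $X=\partial_t$ and $\SA=\langle\partial_t,\partial_y\rangle$. Given $\xi\in T_x^*M$ with $\xi(X)=1$, there are adapted coordinates with $dt_x=\xi$. To find them, take a hypersurface tangent to $\ker\xi$, choose a chart for the foliation that $\SA$ induces on it, and flow along $X$.

In adapted coordinates, represent the $Y_j$ by fields tangent to the $z$-directions, and put $Z_{j,m}=\partial_t^mY_j|_{t=0}$. Lemma \ref{elim} and the inequality $\wt(j,m+1)\leq\wt(j,m)+1$ give
\begin{equation}\label{Gi}
\SG_i(x)=\SA_x\oplus\bigl\langle\partial_y^\beta Z_{j,m}|_{y=0}\bigr\rangle_i(x),
\end{equation}
where $(j,m)$ runs over $I$ and the displayed field has weight $\wt(j,m)+|\beta|$.

\begin{lemma}\label{upper}
For every section of $E$ and every $x$, one has $\dim\SG_i(x)\leq N_i$. Moreover, $N_1=k$ and all the $d_i$ are positive.
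\end{lemma}

\begin{proof}
Let $\mathfrak f=\bigoplus_i\mathfrak f_i$ be the free Lie algebra on symbols $\mathbf z_{j,m,\beta}$ with the weights in \eqref{Gi}. By \eqref{weights}, the generating series of these symbols is
\[
H(T)=\frac{(k-p)T-\sum_iT^{m_i}}{(1-T)^p}.
\]
The enveloping algebra of $\mathfrak f$ is the tensor algebra on the symbols. The Poincar\'e--Birkhoff--Witt theorem therefore gives $\prod_i(1-T^i)^{\dim\mathfrak f_i}=1-H(T)$. Multiplying by $(1-T)^p$ and comparing with \eqref{series}, we find $d_1=p+\dim\mathfrak f_1=k$ and $d_i=\dim\mathfrak f_i$ for $i\geq2$. These numbers are positive because there are at least two symbols of weight $1$. The bound follows from \eqref{Gi}.
\end{proof}

Let $r\geq2$ be determined by $N_{r-1}<n\leq N_r$. Define $\mathcal S\subset J^{e+r-1}(E)$ by
\[
\dim\SG_i(x)\geq\min(N_i,n),\qquad 1\leq i\leq r.
\]
This relation is open. By Lemma \ref{upper}, any solution yields a distribution with exactly the required growth vector. Theorem \ref{exact} now follows from Theorem \ref{CI} and the next two lemmas.

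\subsection{Ampleness and formal solutions}

\begin{lemma}
The relation $\mathcal S$ is ample at all orders, with the covectors satisfying $\xi(X)\neq0$ as the admissible ones.
\end{lemma}

\begin{proof}
Rescaling $\xi$, we may assume that $\xi=dt_x$ in adapted coordinates. Represent a jet in $\mathcal S$ by a germ $(Y_j)$. Let $w(y,z)$ be a field tangent to the $z$-directions. Adding $t^mw/m!$ to $Y_j$ adds $w$ to $Z_{j,m}$ and changes no other coefficient. For $m=s$ it moves the $s$-jet of $Y_j$ by $\xi^s\otimes w(x)$. For $m>s$ it does not move the $s$-jet.

By \eqref{Gi} and Lemma \ref{change}~i), we may recombine coefficients $Z_{j,m}$ of equal weight by an invertible constant matrix without changing any $\SG_i(x)$. As in Proposition \ref{ampleflag}, we first add small constant fields to such a tuple and then act on it by a path of matrices starting at the identity. This produces paths in $\mathcal S$.

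If $s\geq e$, the fields $Z_{1,s},\dots,Z_{\ell,s}$ all have weight $s-e+1$. Lemma \ref{cone}, applied to this tuple, proves the claim.

If $s<e$, put $s'=e+\wt(1,s)-1>s$. The fields $Z_{1,s}$ and $Z_{2,s'}$ have equal weight. Apply Lemma \ref{cone} to this pair and project to its first member. This gives $(s,\xi)$-paths whose displacements in the $Y_1$-component have convex hull $T_xM/\SA_x$. For $j\geq2$ we have $(j,s)\notin I$, so $Z_{j,s}$ does not occur in \eqref{Gi}. The other components can therefore be displaced arbitrarily afterwards.
\end{proof}

\begin{lemma}
The relation $\mathcal S$ has a formal solution.
\end{lemma}

\begin{proof}
Take the quotient of $\mathfrak f$ by all weights greater than $r$ and by a subspace of $\mathfrak f_r$ of dimension $N_r-n$. This is a nilpotent Lie algebra of dimension $n-p$. Identify its simply connected group with $\R^{n-p}$ by the exponential map. Let $U_{j,m,\beta}$ be the left-invariant field defined by $\mathbf z_{j,m,\beta}$. Only finitely many of these are non-zero. By \eqref{Gi}, the fields
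\[
Y_j=\sum_{m:\,(j,m)\in I}\ \sum_\beta\frac{t^my^\beta}{m!\,\beta!}\,U_{j,m,\beta}(z)
\]
satisfy the inequalities defining $\mathcal S$ at the origin.

Let $\phi^i$ be the local flow of $X_i$. The maps $(u_1,\dots,u_n)\mapsto\phi^1_{u_1}\circ\cdots\circ\phi^n_{u_n}(x)$ are germs of adapted coordinates that depend smoothly on $x$. Transport the model by them and take its jet at each $x$.
\end{proof}

\section{Deformations of foliations}\label{sec:fol}

To prove Theorem \ref{foliations}, we define an open relation on the velocity of a deformation of $\SF$ and solve it by convex integration. The classical radial gauge for connections lets us compare this relation with $\SR$. Throughout, $q=r-1$.

\subsection{The radial gauge}
Work near the origin of $\R^k\times\R^{n-k}$, with coordinates $(y,z)$. By a \textbf{form} we mean $\theta=\sum_j\theta_j\,dy_j$, where the $\theta_j$ are vertical fields. Put
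\[
\SD^\theta=\langle\partial_j+\theta_j\rangle,\qquad\kappa_{ab}=\partial_a\theta_b-\partial_b\theta_a,\qquad\Lambda_i(\theta)=\langle\partial_j,\kappa_{ab}\rangle_i(0),
\]
where $\partial_j$ has weight $1$ and $\kappa_{ab}$ has weight $2$. Call $\theta$ \textbf{radial} if $\sum_jy_j\theta_j=0$.

\begin{lemma}\label{radial}
If $\theta$ is radial, then $\SD_i^\theta(0)=\Lambda_i(\theta)$ for all $i$. In particular, the Lie flag of $\SD^{c\theta}$ at $0$ is the same for all constants $c\neq0$.
\end{lemma}

\begin{proof}
Give $\partial_y^\beta\theta_j|_{y=0}$ weight $|\beta|+1$, and let $G_i=\langle\partial_y^\beta\theta_j|_{y=0}\rangle_i$. Differentiating the radial condition yields
\[
\sum_ay_a\kappa_{ab}=\theta_b+\sum_ay_a\partial_a\theta_b.
\]
Hence $\theta$ vanishes on $\{y=0\}$. It also follows that, for $m\geq1$, the Taylor coefficients in $y$ of order $m$ of $\theta$ have the same real span as those of order $m-1$ of $\kappa$. By Lemma \ref{elim}, $\Lambda_i(\theta)=\R^k\oplus G_i(0)$.

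Write $X_j=\partial_j+\theta_j$. Brackets of the $X_j$ of length at least $2$ are vertical. Let $S_i$ be the real span of the restrictions to $\{y=0\}$ of those of length between $2$ and $i$. Then $[S_i,S_j]\subset S_{i+j}$ and $\SD_i^\theta(0)=\R^k\oplus S_i(0)$. Lemma \ref{elim} gives $S_i\subset G_i$.

We prove equality by induction, starting from $S_1=G_1=0$. By the inductive hypothesis, $\sum_{0<j<i}[G_j,G_{i-j}]\subset S_i$. Modulo this sum we have, on $\{y=0\}$,
\[
[X_{c_1},[\cdots,[X_{c_{i-2}},[X_a,X_b]]\cdots]]\equiv\partial_{c_1}\cdots\partial_{c_{i-2}}\kappa_{ab}.
\]
Thus $S_i$ also contains the Taylor coefficients of $\theta$ of weight $i$, and $S_i=G_i$. The last assertion follows from $\Lambda_i(c\theta)=\Lambda_i(\theta)$.
\end{proof}

We use two ways of making a form radial. The linear one is
\[
\theta^{\rad}=\theta-d_yh,\qquad h(y,z)=\int_0^1\sum_jy_j\theta_j(uy,z)\,du.
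\]
It leaves $\kappa$ unchanged. It preserves degrees of homogeneity, and so acts on $q$-jets at the origin.

For the non-linear one, let $\Psi^\theta(y,z)$ be the endpoint of the curve tangent to $\SD^\theta$ that starts at $(0,z)$ and covers the segment from $0$ to $y$. Then $\Psi^\theta(y,z)=(y,\psi(y,z))$ is a germ of diffeomorphism that fixes $\{y=0\}$ pointwise. Its differential at the origin is the identity if $\theta(0)=0$. We have
\[
(\Psi^\theta)^*\SD^\theta=\SD^{\widehat\theta},\qquad\widehat\theta=(\partial_z\psi)^{-1}(\theta\circ\Psi^\theta-d_y\psi).
\]
The form $\widehat\theta$ is radial, because the rays $u\mapsto(uy,z)$ are tangent to $\SD^{\widehat\theta}$. If $\theta^\varepsilon=\varepsilon\theta+O(\varepsilon^2)$ is a smooth family, then $\psi=z+\varepsilon h+O(\varepsilon^2)$, and therefore
\begin{equation}\label{firstorder}
\widehat{\theta^\varepsilon}=\varepsilon\,\theta^{\rad}+O(\varepsilon^2).
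\end{equation}
Both constructions are smooth in parameters and commute with linear changes of $y$ and of $z$.

\subsection{The linearised relation}
Let $E=\Hom(\SF,TM/\SF)$. Consider a foliated chart centred at $x$, with leaves $\{z=\mathrm{const}\}$. In it, a section $\varphi$ of $E$ is a form $\theta$, and $\kappa$ represents the leafwise differential of $\varphi$ for the Bott connection. So the module spanned by the $\partial_j$, and the module spanned by the $\partial_j$ and the $\kappa_{ab}$, do not depend on the chart. By Lemma \ref{change}~ii), neither do the subspaces $\Lambda_i(\theta)\subset T_xM$.

Choose germs of foliated charts $\chi_x:(\SF_x\oplus\SF_x^\perp,0)\to(M,x)$ that depend smoothly on $x$. For instance, transport $y$ in parallel along the geodesic from $x$ to $\exp_xz$, project it to $\SF$, and apply the leafwise exponential map. Define a smooth bundle map
\[
\Pi:J^q(E)\to J^q(\Gr_k(TM)),\qquad\Pi(j_x^q\varphi)=j_x^q\bigl((\chi_x)_*\SD^{\theta^{\rad}}\bigr),
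\]
where $\theta$ represents $\varphi$ in $\chi_x$. The relation $\SR^{\lin}=\Pi^{-1}(\SR)$ is open. By Lemma \ref{radial}, whether a jet belongs to it depends only on $x$ and on the spaces $\Lambda_1,\dots,\Lambda_r$.

\begin{lemma}\label{amplelin}
The relation $\SR^{\lin}$ is ample at all orders, with the covectors that do not vanish on $\SF$ as the admissible ones.
\end{lemma}

\begin{proof}
Take a foliated chart in which $t=y_1$ satisfies $dt_x=\xi$, and represent a jet in $\SR^{\lin}$ by a form $\theta$. The form $\theta'=\theta-d_y\int_0^t\theta_1\,dt$ has the same $\kappa$ and satisfies $\theta'_1=0$. For $j\geq2$ and $m\geq1$, give $Z_{j,m}=\partial_t^m\theta'_j|_{t=0}$ weight $m+1$. For $m\geq1$ and $a,b,j\geq2$ we have, on $\{t=0\}$,
\[
\partial_t^{m-1}\kappa_{1j}=Z_{j,m},\qquad\partial_t^m\kappa_{ab}=[\partial_a,Z_{b,m}]-[\partial_b,Z_{a,m}].
\]
Eliminating $\partial_t$ by Lemma \ref{elim} therefore gives
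\[
\Lambda_i(\theta)=\R\partial_t\oplus\bigl\langle\partial_j,\ \kappa_{ab}|_{t=0},\ Z_{j,m}\ :\ a,b,j\geq2,\ m\geq1\bigr\rangle_i(0).
\]

Let $s\geq1$. For $j\geq2$, add $t^sw_j/s!$ to $\theta_j$, where $w_j$ is tangent to the $z$-directions and independent of $t$. In the last formula this adds $w_j$ to $Z_{j,s}$ and changes nothing else. The $k-1\geq2$ fields $Z_{j,s}$ have equal weight. As in Proposition \ref{ampleflag}, Lemmas \ref{change}~i) and \ref{cone} give $(s,\xi)$-paths whose displacements in the components $\theta_2,\dots,\theta_k$ have full convex hull.

The component $\theta_1$ can then be displaced by any constant vector $v$ in the $z$-directions. Indeed, adding multiples of $(t^sv/s!)\,dt$ does not change $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{foliations}]
In the chart $\chi_x$, the jet $\sigma(x)$ is represented by $\SD^{\theta_x}$ for a unique polynomial form $\theta_x$ of degree at most $q$. Since $\pi_0\sigma=\SF$, we have $\theta_x(0)=0$. The germs $(1-u)\operatorname{id}+u\Psi^{\theta_x}$, $u\in[0,1]$, have the identity as their differential at $0$. Pulling back by them does not move the Lie flag there. This gives a homotopy in $\SR$ from $\sigma$ to $\Pi\circ\tau$, where $\tau(x)\in J^q(E)$ is the jet of $\widehat{\theta_x}$.

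In particular $\tau$ is a formal solution of $\SR^{\lin}$. By Lemma \ref{amplelin} and Theorem \ref{CI}, it is homotopic in $\SR^{\lin}$ to $j^q\varphi$ for some section $\varphi$ of $E$. Hence $\sigma$ is homotopic in $\SR$ to $\Pi\circ j^q\varphi$.

Identify $TM/\SF$ with $\SF^\perp$, and let $\SD(\varepsilon)$ be the graph of $\varepsilon\varphi$. In the chart $\chi_x$ it is given by a form $\theta_x^\varepsilon$ that vanishes at $\varepsilon=0$ and whose $\varepsilon$-derivative there represents $\varphi$. By \eqref{firstorder}, the radial forms $\vartheta_x^\varepsilon=\widehat{\theta_x^\varepsilon}/\varepsilon$ extend smoothly to $\varepsilon=0$. Define
\[
\sigma^{\varepsilon,c}(x)=j_x^q\Bigl((\chi_x\circ\Psi^{\theta_x^\varepsilon})_*\SD^{c\,\vartheta_x^\varepsilon}\Bigr).
\]
Then $\sigma^{0,1}=\Pi\circ j^q\varphi$, again by \eqref{firstorder}, while $\sigma^{\varepsilon,\varepsilon}=j^q\SD(\varepsilon)$.

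As $M$ is compact and $\SR$ is open, $\sigma^{\varepsilon,1}$ takes values in $\SR$ for all small $\varepsilon\geq0$. By Lemma \ref{radial}, the Lie flag of $\sigma^{\varepsilon,c}(x)$ does not depend on $c>0$. For small $\varepsilon>0$, letting $c$ run from $1$ to $\varepsilon$ thus continues the homotopy inside $\SR$, and it ends at $j^q\SD(\varepsilon)$.
\end{proof}

The criterion for maximal growth stated after Theorem \ref{foliations} follows. If $\SF$ begins a flag satisfying \eqref{star}, Lemma \ref{formal} supplies $\sigma$. Conversely, a bundle automorphism of $TM$ carries any maximal growth distribution close to $\SF$ onto $\SF$, and it carries the Lie flag to a flag satisfying \eqref{star}.

\section{Limits of flexibility}\label{sec:sharp}

We prove the three parts of Proposition \ref{sharp} in order.

\subsection{An exact growth vector}
We use Bott's vanishing theorem \cite{Bo}: the real Pontryagin ring of the normal bundle of a smooth foliation of codimension $c$ vanishes in degrees greater than $2c$.

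Let $M=\mathbb{CP}^6\times\mathbb T^{29}$. Let $B$ be the pullback of the tautological line bundle, regarded as an oriented real $2$-plane bundle. Then $p_1(B)^3=e(B)^6\neq0$ in $H^{12}(M;\R)$. Since $B$ embeds in the trivial bundle of rank $14$, the bundle $B\oplus\R\oplus B$ embeds in the tangent bundle of the torus factor. Write
\[
TM=(C\oplus B)\oplus\R\oplus B,\qquad\operatorname{rank}C=36.
\]
We have $\Lie_2(B)\cong\R$ and $\Lie_3(B)\cong B$. So $TM$ is a bundle of stratified Lie algebras, namely the product of the abelian algebra $C$ with the free step-$3$ nilpotent algebra on $B$. Lemma \ref{formal} gives a smooth family of germs with constant growth vector $(38,39,41)$. Their jets form a formal distribution with plane field $C\oplus B$.

Suppose that $\SD$ has this growth vector everywhere and is homotopic to $C\oplus B$. Put $L=\SD_2/\SD$. Brackets define a nowhere vanishing map $\omega:\Lambda^2\SD\to L$ and a surjection $\mu:\SD\to\Hom(L,TM/\SD_2)$. Locally, $\mu$ is a pair of independent covectors $\mu_1,\mu_2$ on $\SD$. The Jacobi identity says that $\omega\wedge\mu_1=\omega\wedge\mu_2=0$. Hence $\omega$ is a non-zero multiple of $\mu_1\wedge\mu_2$, and $K=\ker\omega=\ker\mu$ has corank $2$ in $\SD$.

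The sections of $K$ are the sections $U$ of $\SD$ with $[U,\Gamma(\SD)]\subset\Gamma(\SD)$. By the Jacobi identity they are closed under brackets, so $K$ is a foliation of codimension $5$. With $B'=\SD/K$ we have
\[
TM/\SD\cong L\oplus(B'\otimes L),\qquad TM/K\cong B'\oplus TM/\SD.
\]
Tensoring with a real line bundle does not change real Pontryagin classes. Therefore
\[
p_1(TM/K)=2p_1(B')=2p_1(TM/\SD)=2p_1(B).
\]
The cube of this class is non-zero and has degree $12>10$, contradicting Bott's theorem.

\subsection{Fixing $k-1$ directions}
Let $M=\mathbb T^{k-1}\times\mathbb T^2$, with $\SA$ tangent to the first factor and coordinates $z_1,z_2$ on the second. A rank-$k$ distribution containing $\SA$ has the form
\[
\SA\oplus\langle\cos\vartheta\,\partial_{z_1}+\sin\vartheta\,\partial_{z_2}\rangle,\qquad\vartheta:M\to\R/\pi\mathbb Z.
\]
The open flag condition $\SD_2=TM$ says that $d\vartheta|_{\SA}$ has no zeros. It has formal solutions with constant $\vartheta$, since $\SA$ is trivial. But a null-homotopic $\vartheta$ lifts to a real function on $M$, and so has a critical point.

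\subsection{Approximation in $C^1$}
On $\R^4/(2\pi\mathbb Z)^4$ let $\SD$ be spanned by
\[
X_1=\partial_{y_1}-\cos y_3\,\partial_z,\qquad X_2=\partial_{y_2}-\cos y_1\,\partial_z,\qquad X_3=\partial_{y_3}-\cos y_2\,\partial_z.
\]
Both $\SD$ and $TM/\SD$ are trivial. By Lemma \ref{formal}, $\SD$ underlies a formal distribution of maximal growth $(3,4)$.

The brackets $[X_1,X_2]$, $[X_2,X_3]$ and $[X_3,X_1]$ are the multiples of $\partial_z$ with coefficients $(\sin y_1,\sin y_2,\sin y_3)$. On $\{z=0\}$, this map to $\R^3$ has a non-degenerate zero at $y=0$. A distribution $C^1$-close to $\SD$ has a frame $\partial_{y_j}+a_j\partial_z$ for which the corresponding map is $C^0$-close to this one. By degree theory that map also has a zero, and the growth is not maximal there.

\end{document}
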